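\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Almost no tree is algebraically reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a set of $v$ elements. A polynomial invariant of weighted graphs on $V$ is {\it algebraically reconstructible} if it is a polynomial in invariants of the $v$ vertex-deleted subgraphs. A graph on $V$ is {\it algebraically reconstructible} if the invariant which counts its copies is. Disconnected graphs have this property. Following a question of W.L.~Kocay, M.~Pouzet and N.M.~Thi\'ery conjectured that all trees have it. We prove that almost no tree does. We also prove that, in degree $v-1$, the codimension of the algebraically reconstructible invariants has the same order of magnitude as the number of trees on $v$ vertices. Hence the algebraic form of Ulam's conjecture fails for every large $v$, in the least possible degree.
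\end{abstract}

\section{Introduction}

According to Ulam's conjecture \cite{Ul} (see \cite{Bo}), a graph on a set $V$ of $v\geq 3$ vertices is determined, up to isomorphism, by the isomorphism types of its restrictions to the $(v-1)$-element subsets of $V$. For the $k$-element subsets, $2\leq k\leq v-2$, the corresponding statement is a matter of linear algebra. By a theorem of D.H.~Gottlieb \cite{Go} and W.M.~Kantor \cite{Ka}, each entry of the adjacency matrix is a linear combination of the numbers of edges of these restrictions. J.~Dammak, G.~Lopez, M.~Pouzet and H.~Si~Kaddour \cite{DLPS} showed that, for $4\leq k\leq v-4$, the method still succeeds when the restrictions are only known up to complementation.

This paper is about the reach of the algebraic method when $k=v-1$. Attach a variable $x_e$ to each pair $e$ of elements of $V$. For $W\subseteq V$, an {\it invariant of $W$} is a polynomial over $\Q$ in the variables $x_e$, $e\subseteq W$, which is fixed by all permutations of $W$. An {\it invariant} is an invariant of $V$. It is {\it algebraically reconstructible} if it belongs to the algebra generated by the invariants of the sets $V\setminus\{i\}$, $i\in V$. A loopless multigraph $H$ on $V$ defines a monomial, and we let $p_H$ be the sum of the distinct monomials in its orbit. If $H$ is a graph, the value of $p_H$ at a graph $G$ is the number of subgraphs of $G$ isomorphic to $H$. We say that $H$ is {\it algebraically reconstructible} if $p_H$ is.

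The classical counting arguments of P.J.~Kelly \cite{Ke} and W.T.~Tutte \cite{Tu} fit in this setting. They give the disconnected graphs, the Hamiltonian paths and cycles, the total number of spanning trees and the characteristic polynomial. Pouzet \cite{Po} proposed that every invariant is algebraically reconstructible, which would imply Ulam's conjecture. N.M.~Thi\'ery \cite{Th1,Th2} refuted this for $11\leq v\leq 18$ by computing Hilbert series, in degrees larger than $v-1$. See \cite{DJKLV} for a recent survey and \cite{OT} for a related approach.

All invariants of degree at most $v-2$ are algebraically reconstructible, and in degree $v-1$ only the trees are in question. W.L.~Kocay \cite{Ko} asked whether the number of spanning trees of each isomorphism type can be reconstructed. Pouzet and Thi\'ery \cite{PT,Th1} conjectured that every tree is algebraically reconstructible, and checked this for small orders and for some infinite families. We show that the opposite is true of almost all trees.

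Let $t_v$ be the number of trees on $v$ vertices, up to isomorphism, and let $a_v$ be the number of those which are algebraically reconstructible. Let $d_v$ be the codimension of the algebraically reconstructible invariants in the space of homogeneous invariants of degree $v-1$.

\begin{theorem}\label{main}
\begin{enumerate}
\item The ratio $a_v/t_v$ tends to $0$ as $v$ tends to infinity.
\item There is a constant $c>0$ such that $c\,t_v\leq d_v\leq t_v-t_{v-1}$ for all large $v$.
\end{enumerate}
\end{theorem}

In Section 2 we translate the theorem into a statement on the kernel of an incidence matrix. In Section 3 we construct members of this kernel, using the antipode of a Hopf algebra of rooted trees and R.~Otter's enumeration of trees \cite{Ot}. The upper bound on $d_v$ is proved in Section 4.

Theorem \ref{main} does not decide Ulam's conjecture, nor the non-algebraic form of Kocay's question. It shows that polynomial identities cannot answer even the latter, although trees themselves are reconstructible \cite{Ke}.

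\section{Preliminaries}

Throughout, $v\geq 3$. The {\it order} $|T|$ of a tree $T$ is its number of vertices. A {\it subtree} is a non-empty connected subgraph. A {\it branch} of $T$ at a vertex $x$ is a component of $T-x$. Trees, rooted trees and forests are taken up to isomorphism whenever they are counted or used as basis vectors. Subtrees of a given tree are not identified with each other.

\subsection{Algebraic reconstruction and an incidence matrix}

The following lemma is known (see \cite{Po,Th2}). We recall its proof.

\begin{lemma}\label{known}
The algebraically reconstructible invariants form the algebra generated by those $p_H$ for which $H$ has an isolated vertex. This algebra contains $p_H$ for every disconnected $H$, hence all invariants of degree at most $v-2$.
\end{lemma}

\begin{proof}
For an invariant $f$ of a $(v-1)$-element set, let $f(i)$ be the corresponding invariant of $V\setminus\{i\}$. The sums $\sum_i f(i)$ span the same space as the $p_H$ for which $H$ has an isolated vertex. Thus these $p_H$ are algebraically reconstructible.

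Conversely, an algebraically reconstructible invariant is a linear combination of products $\prod_{i\in V}f_i(i)$. By averaging, it is a linear combination of sums $\sum_\sigma\prod_i f_i(\sigma(i))$, where $\sigma$ ranges over the injective maps from $V$ to $V$. By M\"obius inversion on the partitions of $V$, such a sum is a polynomial in sums of the form $\sum_i f(i)$.

Finally, let $H$ be disconnected and without isolated vertices. Divide its components into two non-empty groups, and regard these as multigraphs $H_1$, $H_2$ on $V$. The non-isolated vertices of a copy of $H_1$ and of a copy of $H_2$ cover $V$ only if they form disjoint sets. Hence $p_{H_1}p_{H_2}$ is a positive multiple of $p_H$, plus terms having an isolated vertex.
\end{proof}

A {\it splitting} of a tree $T$ is a colouring of its edges in red and blue which uses both colours. Its {\it type} is the pair $(F,F')$ formed by the red forest and the blue forest, isolated vertices being discarded. Let $N(T;F,F')$ be the number of splittings of $T$ of type $(F,F')$. These numbers form a matrix with a row for each type and a column for each tree of order $v$. Borrowing a word from design theory, we call the members of its kernel {\it trades}. Thus a trade is a rational linear combination $\sum_T c_TT$ of trees of order $v$ such that
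\begin{equation}\label{trade}
\sum_T c_T\,N(T;F,F')=0
\end{equation}
for every type $(F,F')$. A tree $T$ {\it occurs} in the trade if $c_T\neq 0$.

\begin{proposition}\label{dual}
The space of trades has dimension $d_v$. A tree is algebraically reconstructible if and only if it occurs in no trade.
\end{proposition}

\begin{proof}
A multigraph on $V$ with $v-1$ edges is either a tree or disconnected. By Lemma \ref{known}, the algebraically reconstructible invariants of degree $v-1$ are therefore spanned by the $p_H$ of this degree for which $H$ is not a tree, together with the products $p_Hp_{H'}$ of this degree in which both factors have positive degree.

A linear form which vanishes on the first family is given by its values $c_T$ on the $p_T$, $T$ a tree. The coefficient of $p_T$ in $p_Hp_{H'}$ is $N(T;H,H')$ if $H$ and $H'$ are forests, and is $0$ otherwise. So the form vanishes on the second family exactly when $\sum_Tc_TT$ is a trade. Both assertions follow by duality.
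\end{proof}

\subsection{Otter's theorem and the shape of large trees}

Let $r_n$ be the number of rooted trees of order $n$.

\begin{theorem}[Otter \cite{Ot}]\label{otter}
There are constants $\rho=0.338\ldots$ and $A,A'>0$ such that
$$r_n\sim A\rho^{-n}n^{-3/2}\qquad\text{and}\qquad t_n\sim A'\rho^{-n}n^{-5/2}.$$
\end{theorem}

In particular, the series $\sum r_n\rho^n$ and $\sum nt_n\rho^n$ converge, and $t_{v-j}/t_v\to\rho^j$ for each fixed $j$.

We show first that most types have a component containing all but a few edges. Let $w(v,K)$ be the number of types of splittings of trees of order $v$ in which every component has fewer than $v-1-K$ edges. Set
$$\varepsilon_K:=\limsup_{v\to\infty}\frac{w(v,K)}{t_v}.$$

\begin{lemma}\label{giant}
$\varepsilon_K\to 0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Let $q_j$ be the number of ordered pairs of possibly empty forests, without isolated vertices and with $j$ edges in all. Then
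$$\sum_j q_jz^j=\prod_{i\geq1}(1-z^i)^{-2t_{i+1}}.$$
Since $\sum_i it_{i+1}\rho^i$ converges, this product and its logarithmic derivative are finite at $\rho$. Thus $\sum_j jq_j\rho^j<\infty$. Set $n:=v-1$.

Consider first the types counted by $w(v,K)$ which have a component with $n-j\geq n/6$ edges. Here $j>K$. By Theorem \ref{otter}, $t_{v-j}\leq C\rho^jt_v$ in this range, with an absolute constant $C$. Such a type is determined by this component, its colour and the remaining pair of forests. Hence there are at most $2Ct_v\sum_{j>K}q_j\rho^j$ of them.

In any other type, all components have fewer than $n/6$ edges. They can be divided greedily into three groups, each with at least $n/6$ edges. The number of these types is therefore at most
$$\rho^{-n}\Big(\sum_{j\geq n/6}q_j\rho^j\Big)^3=O(\rho^{-v}v^{-3})=o(t_v).$$
So $\varepsilon_K\leq 2C\sum_{j>K}q_j\rho^j$.
\end{proof}

Next, we need a place in a tree which can still be recognized after a few changes. Let $x_0,\dots,x_l$, $l\geq 1$, be a path in a tree $T$. For $0\leq i<l$, let $s_{i+1}$ be the order of the branch at $x_i$ containing $x_{i+1}$. Let $b_i$ be the largest order of a branch at $x_i$ disjoint from the path, with $b_i:=0$ if there is none. The path is a {\it trunk of length $l$ and margin $m\geq0$} if:
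\begin{enumerate}[(T1)]
\item $|T|-2a>m$ whenever $a$ is the order of a branch at $x_0$;
\item $s_{i+1}-b_i>m$ for $0\leq i<l$.
\end{enumerate}

\begin{lemma}\label{trunk}
Let $T$ have a trunk of length $l$ and margin $m$.
\begin{enumerate}[(a)]
\item $T$ has no other trunk of length $l$, of any margin.
\item Every subtree of order at least $|T|-m$ contains the trunk.
\item If $m\geq1$, each of the following operations turns the trunk into a trunk of margin $m-1$: attaching a new leaf; deleting a leaf outside the trunk; subdividing an edge of the trunk; suppressing an inner vertex of the trunk which has degree $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A tree has at most one vertex all of whose branches have order less than $|T|/2$. So (T1) determines $x_0$. Then (T2) determines $x_1,\dots,x_l$ in turn.

(b) The two sides of the edge $x_ix_{i+1}$ have orders $s_{i+1}>m$ and $|T|-s_{i+1}\geq |T|-s_1>m$. The subtree meets both sides, hence contains the edge.

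(c) Each left-hand side in (T1) and (T2) decreases by at most $1$. A new leaf at $x_0$ satisfies (T1), since $|T|>m$. A vertex which subdivides $x_ix_{i+1}$ satisfies (T2), since $s_{i+1}>m$.
\end{proof}

\begin{lemma}\label{typical}
For fixed $l$ and $m$, all but $o(t_v)$ trees of order $v$ have a trunk of length $l$ and margin $m$.
\end{lemma}

\begin{proof}
Set $\delta:=10^{-l}/2$. We discard the trees which contain one of the following:
\begin{enumerate}[(i)]
\item an edge whose two sides have orders differing by at most $m$;
\item a vertex with two branches whose orders are at least $\delta v$ and differ by at most $m$;
\item a vertex with four disjoint groups of branches, each of total order at least $\delta v$.
\end{enumerate}
In case (i), the tree is determined by two rooted trees of orders $v/2+O(1)$. This gives $O(\rho^{-v}v^{-3})$ trees. In cases (ii) and (iii), remove the specified branches and let $j$ be the order of the rooted tree which remains. In case (ii), there are $O(1)$ choices for the two orders, each giving $O(\rho^{j-v}v^{-3})$ pairs of branches. In case (iii), regard each group, with the vertex, as a rooted tree. There are $O(v^3)$ choices for the four orders, each giving $O(\rho^{j-v}v^{-6})$ quadruples. Since $\sum_jr_j\rho^j$ converges, we have discarded $O(\rho^{-v}v^{-3})=o(t_v)$ trees in all.

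Let $T$ be one of the other trees, with $v$ large. Choose a centroid $x_0$, that is, a vertex whose branches have order at most $v/2$. As (i) is excluded, (T1) holds. Set $s_0:=v$. Given $x_0,\dots,x_i$, let $x_{i+1}$ be the neighbour of $x_i$ in a largest branch at $x_i$ containing no earlier vertex, and let $s_{i+1}$ be the order of this branch.

We claim that $s_{i+1}\geq s_i/10$ for all $i<l$. At a first failure, the eligible branches would have total order $s_i-1$, and each would have order less than $s_i/10$. They could then be divided greedily into four groups of order at least $s_i/10\geq\delta v$, which is case (iii). So the path exists, and $s_i\geq2\delta v$ for $i\leq l$.

If $s_{i+1}-b_i\leq m$, then $b_i\geq\delta v$ and we are in case (ii). Hence (T2) holds.
\end{proof}

\section{Some trades}

By Proposition \ref{dual}, item 1 of Theorem \ref{main} and the lower bound in item 2 are contained in the following result.

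\begin{theorem}\label{principal}
All but $o(t_v)$ trees of order $v$ occur in some trade. Moreover, there is a constant $c>0$ such that the space of trades has dimension at least $c\,t_v$ for all large $v$.
\end{theorem}

For large $v$ the system (\ref{trade}) has more equations than unknowns, so a direct count fails. However, most equations only concern what remains of a tree after a few vertices are pruned. If a tree contains a path of $k$ vertices of degree $2$, we can add correction terms in which the pruned parts are grafted back on this path. This takes care of the prunings of at most $k$ vertices. The number of equations left is then governed by the tail of a convergent series.

\subsection{Ingredients}

Let $\HH$ be the polynomial ring over $\Q$ whose variables are the rooted trees with at least one edge. We identify the one-vertex rooted tree with $1$, and we grade $\HH$ by the number of edges. Let $h_j$ be the number of monomials of degree $j$. Since $\sum_i r_{i+1}\rho^i$ converges, so does
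$$\sum_jh_j\rho^j=\prod_{i\geq1}(1-\rho^i)^{-r_{i+1}}.$$
Hence
\begin{equation}\label{eta}
\eta_k:=\sum_{j>k}h_j\rho^j\longrightarrow0\quad\text{as }k\to\infty.
\end{equation}

Let $B$ be a subtree of a tree $T$. Deleting the edges of $B$ from $T$ leaves one component at each vertex of $B$, which we root at that vertex. Let $[T:B]\in\HH$ be the product of these rooted trees. Its degree is $|T|-|B|$. Define an algebra homomorphism $\Delta:\HH\to\HH\otimes\HH$ by setting, for a rooted tree $R$,
$$\Delta(R):=\sum_B\,[R:B]\otimes B,$$
where $B$ ranges over the subtrees containing the root.

Let $B'$ be a subtree of $T$. To choose a subtree $B\supseteq B'$ is to choose a subtree containing the root in each factor of $[T:B']$. Therefore
\begin{equation}\label{nested}
\Delta[T:B']=\sum_{B'\subseteq B\subseteq T}[T:B]\otimes[B:B'].
\end{equation}
It follows that $(\Delta\otimes\mathrm{id})\Delta(R)$ and $(\mathrm{id}\otimes\Delta)\Delta(R)$ are both equal to $\sum_{B'\subseteq B}[R:B]\otimes[B:B']\otimes B'$. So $\HH$ is a connected graded bialgebra, whose counit $\epsilon$ is the constant term. It is a variant of the Hopf algebra of A.~Connes and D.~Kreimer \cite{CK}, with cuts at vertices instead of edges.

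Write $\Delta\alpha=\sum\alpha_{(1)}\otimes\alpha_{(2)}$. Like every connected graded bialgebra, $\HH$ has an antipode $S$. This linear map preserves degrees, fixes $1$ and satisfies (see \cite{Sw})
\begin{equation}\label{antipode}
\sum S(\alpha_{(1)})\alpha_{(2)}=\epsilon(\alpha),\qquad
\Delta S(\alpha)=\sum S(\alpha_{(2)})\otimes S(\alpha_{(1)}).
\end{equation}

For a tree $T$, set
$$\partial T:=\sum_B\,[T:B]\otimes B,$$
the sum being over all subtrees $B$. We also consider trees in which an oriented edge or an oriented path is {\it marked}; their isomorphisms must preserve the mark. For these, $\partial$ is defined by the same formula, summed over the subtrees which contain the mark, and $B$ keeps the mark. In all cases we extend $\partial$ linearly. We denote by $\partial_j$ the part of $\partial$ in which the first factor has degree $j$.

\begin{lemma}\label{prune}
Let $v-1>2K$, and let $Y=\sum_Tc_TT$ be a linear combination of unmarked trees of order $v$ such that $\partial_dY=0$ for $1\leq d\leq K$. Then $Y$ satisfies (\ref{trade}) for every type having a component with at least $v-1-K$ edges.
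\end{lemma}

\begin{proof}
Such a component is unique. By symmetry we may suppose that it is a component $C$ of $F$. It has order $v-d$, with $1\leq d\leq K$. Let $F_0$ be the rest of $F$.

A splitting of $T$ of type $(F,F')$ consists of a subtree $B\simeq C$ and of a colouring of the edges of the factors of $[T:B]$. In this colouring, the edges at the roots must be blue, the red edges must form $F_0$ and the blue edges must form $F'$. The factors are vertex-disjoint in $T$, so the number of such colourings depends only on the monomial $[T:B]$. Call it $\nu([T:B])$. Then
$$N(T;F,F')=\sum_{B\simeq C}\nu([T:B]),$$
which is a linear function of $\partial_dT$.
\end{proof}

Now fix an integer $k\geq1$. Let $X$ be a tree with a marked edge, and let $R_1,\dots,R_k$ be rooted trees, possibly with one vertex. Subdivide the marked edge by $k$ new vertices, and identify the $i$-th of them with the root of $R_i$. This gives a tree $X(R_1,\dots,R_k)$, in which we mark the subdivided edge.

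A monomial $\alpha\in\HH$ of degree at most $k$ has at most $k$ factors. Adding one-vertex factors, write $\alpha=R_1\cdots R_k$ and set
$$\alpha*X:=\frac1{k!}\sum_\sigma X(R_{\sigma(1)},\dots,R_{\sigma(k)}),$$
where $\sigma$ ranges over the permutations of $\{1,\dots,k\}$. Extend $*$ bilinearly.

The subtrees of $X(R_1,\dots,R_k)$ containing the mark are the trees $B(B_1,\dots,B_k)$, where $B\subseteq X$ contains the mark and each $B_i\subseteq R_i$ contains the root. Hence
\begin{equation}\label{star}
\partial(\alpha*X)=\sum_{B}\sum\alpha_{(1)}[X:B]\otimes(\alpha_{(2)}*B).
\end{equation}
Define a linear map $E$ by
$$E(X):=\sum_{B:\ |X|-|B|\leq k}S([X:B])*B,$$
where again $B$ contains the mark. Every tree in $E(X)$ has order $|X|+k$. The formula is a truncation of the classical one for the coinvariants of a Hopf module \cite{Sw}. The next lemma measures the effect of the truncation.

\begin{lemma}\label{correction}
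Let $X$ be a linear combination of trees with a marked edge. If $\partial_jX=0$ for $k<j\leq k+K$, then $\partial_dE(X)=0$ for $1\leq d\leq K$.
\end{lemma}

\begin{proof}
Define a linear map $\Theta:\HH\to\HH\otimes\HH$ by
$$\Theta(\beta):=\sum_{\deg\beta_{(1)}\leq k}\Delta\big(S(\beta_{(1)})\big)\cdot(\beta_{(2)}\otimes1).$$
It preserves the total degree, and the second factors of its values have degree at most $k$. For a single marked tree $X$, formula (\ref{star}) gives
$$\partial E(X)=\sum_{\substack{B'\subseteq B\subseteq X\\ |X|-|B|\leq k}}\ \sum S([X:B])_{(1)}\,[B:B']\otimes\big(S([X:B])_{(2)}*B'\big).$$
Summing first over $B$ and using (\ref{nested}), we obtain
$$\partial E(X)=\sum_{B'}\Theta([X:B'])*B',$$
where $*$ acts on the second tensor factor. By linearity, for every linear combination $X$, the element $\partial E(X)$ is the image of $\partial X$ under the map $\beta\otimes B'\mapsto\Theta(\beta)*B'$.

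Let $\beta$ be homogeneous of degree $j$. If $j\leq k$, the restriction in the definition of $\Theta$ is void, and (\ref{antipode}) yields
$$\Theta(\beta)=\sum S(\beta_{(2)})\beta_{(3)}\otimes S(\beta_{(1)})=1\otimes S(\beta).$$
Here the first factor has degree $0$. If $j>k+K$, all first factors of $\Theta(\beta)$ have degree at least $j-k>K$. Thus, for $1\leq d\leq K$, only the $\partial_jX$ with $k<j\leq k+K$ contribute to $\partial_dE(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{principal}}

Fix positive integers $k$, $I$ and $K$, and let $v$ be large. Set
$$l:=kI+1,\qquad m:=k(I+2)+K.$$
Let $\G$ be the set of trees of order $v$ having a trunk $x_0,\dots,x_l$ of margin $m$. For $1\leq i\leq I$, the {\it $i$-th block} consists of the vertices $x_{(i-1)k+1},\dots,x_{ik}$. It is {\it bare} if they all have degree $2$. Let $\G_i$ be the set of members of $\G$ whose $i$-th block is bare.

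\begin{claim}\label{cover}
We have $|\G_i|=(\rho^k+o(1))t_v$. The number of trees of order $v$ outside $\G_1\cup\dots\cup\G_I$ is $((1-\rho^k)^I+o(1))t_v$.
\end{claim}

\begin{proof}
For $J\subseteq\{1,\dots,I\}$, let $\G_J$ be the set of members of $\G$ in which the blocks indexed by $J$ are bare. By Lemma \ref{trunk}(c), suppressing these blocks gives a tree of order $v-k|J|$ with a trunk of length $l-k|J|$. This trunk is unique, so the original tree is recovered by subdividing it at prescribed places. The operation is therefore injective on $\G_J$.

By Lemma \ref{trunk}(c) again, its image contains every tree of order $v-k|J|$ having a trunk of length $l-k|J|$ and margin $m+kI$. Lemma \ref{typical} now gives
$$|\G_J|=(1+o(1))\,t_{v-k|J|}=(\rho^{k|J|}+o(1))\,t_v.$$
The second assertion follows by inclusion and exclusion.
\end{proof}

Set
$$\kappa:=w(v,K)+\sum_{j=k+1}^{k+K}h_j\,t_{v-k-j}.$$
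Then
\begin{equation}\label{kappa}
\limsup_{v\to\infty}\frac{\kappa}{t_v}\leq\varepsilon_K+\rho^k\eta_k.
\end{equation}

\begin{claim}\label{extend}
For each $i$, the vectors $(c_T)_{T\in\G_i}$ which extend to a trade form a subspace of $\Q^{\G_i}$ of codimension at most $\kappa$.
\end{claim}

\begin{proof}
For $T\in\G_i$, let $T^-$ be obtained by suppressing the $i$-th block and marking the resulting edge, oriented away from $x_0$. This tree has order $v-k$ and a trunk of length $l-k$ and margin $m-k$. The mark is edge number $(i-1)k+1$ of this trunk. Given $(c_T)_{T\in\G_i}$, set
$$X:=\sum_{T\in\G_i}c_TT^-,$$
and let $Y$ be obtained from $E(X)$ by forgetting the marks.

We check first that each $T\in\G_i$ has coefficient $c_T$ in $Y$. Every tree $U$ in the expansion of $E(T^-)$ arises from $T$ by deleting $j\leq k$ leaves in succession, and then grafting rooted trees with $j$ edges in all on the $i$-th block. By Lemma \ref{trunk}, the trunk of $T$ is the unique trunk of $U$ of length $l$, and it has margin $m-2k\geq K$ in $U$. If $j\geq1$, the $i$-th block of $U$ is not bare, so $U\notin\G_i$. The only term with $j=0$ is $T$ itself, with coefficient $1$. This proves the assertion.

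Next, we impose the conditions
\begin{equation}\label{conditions}
\partial_jX=0\qquad(k<j\leq k+K).
\end{equation}
Let $B$ be a marked tree arising in one of these $\partial_jT^-$. Since $j\leq m-k$, Lemma \ref{trunk} shows that $B$ contains the trunk of $T^-$, and that this path is the unique trunk of $B$ of length $l-k$. So the mark of $B$ is determined by the unmarked tree $B$. Consequently, at most $t_{v-k-j}$ marked trees arise for a given $j$, and (\ref{conditions}) amounts to at most $\sum_{j=k+1}^{k+K}h_jt_{v-k-j}$ linear equations in the $c_T$.

Suppose that (\ref{conditions}) holds. By Lemma \ref{correction}, $\partial_dE(X)=0$ for $1\leq d\leq K$. In each of the trees $U$ above, a subtree of order at least $v-K$ contains the trunk, hence the marked path. Forgetting the marks, we get $\partial_dY=0$ for $1\leq d\leq K$. By Lemma \ref{prune}, $Y$ then satisfies all but at most $w(v,K)$ of the equations (\ref{trade}). The remaining ones are linear in the $c_T$, and we impose them too. Thus at most $\kappa$ homogeneous linear equations ensure that $Y$ is a trade.
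\end{proof}

On a subspace of codimension at most $\kappa$, at most $\kappa$ coordinates vanish identically. So each $\G_i$ has at most $\kappa$ members which occur in no trade. By Proposition \ref{dual}, Claim \ref{cover} and (\ref{kappa}),
$$\limsup_{v\to\infty}\frac{a_v}{t_v}\leq(1-\rho^k)^I+I(\varepsilon_K+\rho^k\eta_k).$$
This holds for all $k$, $I$ and $K$. Letting $K\to\infty$ removes the term $\varepsilon_K$, by Lemma \ref{giant}. For $M>0$ and $I:=\lceil M\rho^{-k}\rceil$, what remains is at most $e^{-M}+(M+1)\eta_k$. Let $k\to\infty$, using (\ref{eta}), and then let $M\to\infty$. We obtain $a_v=o(t_v)$.

For the second assertion, take $I:=1$. Choose $k$ such that $\eta_k\leq1/4$, and then $K$ such that $\varepsilon_K\leq\rho^k/4$. By the two claims, the space of trades has dimension at least
$$|\G_1|-\kappa\geq(\rho^k/2-o(1))\,t_v.$$
So $c:=\rho^k/3$ is suitable. \qed

\section{Constraints on trades}

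Some trees occur in no trade. For instance, $\sum_{j\neq i}x_{\{i,j\}}$ is the difference between the algebraically reconstructible invariant $\sum_e x_e$ and an invariant of $V\setminus\{i\}$. Hence $\sum_i(\sum_{j\neq i}x_{\{i,j\}})^{v-1}$ is algebraically reconstructible. The only tree in its expansion is the star, which is therefore algebraically reconstructible.

Although few individual trees have this property, many linear combinations of trees do. The next proposition completes the proof of Theorem \ref{main}. It uses a standard commutation argument (see R.P.~Stanley \cite{St} and, for rooted trees, M.E.~Hoffman \cite{Ho}).

\begin{proposition}
The space of trades has dimension at most $t_v-t_{v-1}$.
\end{proposition}

\begin{proof}
For a tree $F$, let $UF$ be the sum, over its vertices, of the trees obtained by attaching a leaf at that vertex. Let $DF$ be the sum, over its leaves, of the trees obtained by deleting that leaf. Make distinct trees orthogonal and set $\langle F,F\rangle:=|\mathrm{Aut}(F)|$.

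If $|T|=|F|+1$, both $\langle UF,T\rangle$ and $\langle F,DT\rangle$ count the embeddings of $F$ into $T$. So $U$ and $D$ are adjoint. On trees of order $n\geq2$ we have $DU-UD=n\cdot\mathrm{id}$, the extra terms being those in which the new leaf is deleted. Thus $\|UZ\|^2\geq n\|Z\|^2$ for every linear combination $Z$ of such trees, and $U$ is injective. It follows that $D$ has rank $t_{v-1}$ on the trees of order $v$.

The coefficient of $F$ in $DT$ is $N(T;F,K_2)$. Hence every trade lies in the kernel of $D$.
\end{proof}

A trade also balances the number of copies of every smaller forest. This gives a form of Theorem \ref{main} which involves no weights.

\begin{corollary}
For all but $o(t_v)$ trees $T$ of order $v$, no algebraically reconstructible invariant of degree at most $v-1$ takes the same values as $p_T$ on all trees of order $v$.
\end{corollary}

\begin{proof}
Let $\sum_Gc_GG$ be a trade with $c_T\neq0$, and set $\mu(P):=\sum_Gc_GP(G)$. For each tree $G$ of order $v$ we have $\mu(p_G)=c_G$.

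If $F$ is a forest with between $1$ and $v-2$ edges, then $p_F(G)=\sum_{F'}N(G;F,F')$, so $\mu(p_F)=0$. Taking for $F$ a single edge gives $\mu(1)=0$. If $H$ is any multigraph with at most $v-1$ edges other than a spanning tree, then on trees $p_H$ is a constant or a multiple of such a $p_F$. So $\mu(p_H)=0$.

By the proof of Proposition \ref{dual}, $\mu$ vanishes on all algebraically reconstructible invariants of degree at most $v-1$. Since $\mu(p_T)\neq0$, Theorem \ref{principal} gives the result.
\end{proof}

\section{Conclusion}

The incidence matrices which settle reconstruction from $k$-element subsets, for $2\leq k\leq v-2$, are injective. The matrix which governs the first non-trivial degree for $k=v-1$ has a kernel of positive relative dimension, and almost every tree occurs in this kernel.

A few further identities would not change this. In Claim \ref{extend} we may impose any $o(t_v)$ additional linear equations on $Y$. So item 1 of Theorem \ref{main} remains true if $o(t_v)$ arbitrary invariants are adjoined to the algebraically reconstructible ones.

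The proof is asymptotic and names no particular tree. This leaves the following problem.

\begin{problem}
What is the least order of a tree which is not algebraically reconstructible? Does $d_v/t_v$ have a limit?
\end{problem}

\end{document}
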